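\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\title{Gauge groups and crossed modules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\act}{\triangleright}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Han and Landi that the bisections of
the Ehresmann--Schauenburg bialgebroid of a faithfully flat Hopf--Galois
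extension form a group, isomorphic to the gauge group, which is a crossed module
over the automorphisms of the bialgebroid. The proof starts from the
definitions. It needs neither the calculus of the translation map nor a Hopf
algebroid structure. It also covers extended bisections, and left flat
extensions for which the bialgebroid is defined.
\end{abstract}

\maketitle
\tableofcontents
\parskip = .75 ex

\section{Introduction}

A gauge transformation of a principal $G$-bundle $P$ can be applied to the first
entry of an arrow $[u,v]$ of the gauge groupoid $(P\times P)/G$, to the second
entry, or to both. The first two operations are translations, by a bisection and
by its inverse, and the third is conjugation. In noncommutative geometry the
bundle becomes a Hopf--Galois extension $B=A^{coH}\subseteq A$, and the groupoid
becomes the Ehresmann--Schauenburg bialgebroid $\C=(A\ot A)^{coH}$ of
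\cite{Sch98}.

For faithfully flat extensions, Han and Landi identified the gauge group with the
group of bisections of $\C$ \cite[Prop.~4.6]{HL}, and showed that bisections and
automorphisms of $\C$ form a crossed module \cite[Thm.~7.1]{HL}. Their proof
computes with a list of identities for the translation map, and starts from an
explicit inverse for gauge transformations (see also \cite{Schn} and
\cite[\S6]{ALP}). Han and Majid \cite{HM23} obtained the crossed module for all
left Hopf algebroids, with bisections that need not be vertical. There the
inverses come from the translation map of the Hopf algebroid, and the application
to $\C$ requires the theorem that $\C$ is a Hopf algebroid \cite{HM22}. Closest
to our treatment of the gauge group is that of Han and Schauenburg
\cite[\S4]{HS}, who allow $H$ to be a Hopf algebroid. They first develop
structure theorems for Hopf modules and then use a universal property of $\C$,
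which for Galois objects goes back to \cite{Sch96}.

Here we prove both results of Han and Landi, under their hypotheses, from three
observations. We do not treat the more general settings of \cite{HM23,HS}.
First, a linear map $F:A\to A$ is the same thing as a right $B$-linear map
$\sigma_F:x\ot y\mapsto F(x)y$ on $\C$, so properties of $\sigma_F$ turn into
properties of $F$ when $y$ is cancelled. Second, if $F$ is a gauge
transformation, not yet known to be bijective, then $x\ot y\mapsto xF(y)$ is
automatically a bisection, and the equation
\[
F(x)F(y)=F(xy)=xy
\]
says that it is a right inverse of $\sigma_F$. A monoid with right inverses is a
group, so nothing else has to be checked about inverses. Third, if convolution is
allowed to take values in any bimodule, the adjoint map satisfies
$f\circ\Ad_\sigma=\sigma*f*\sigma^{-1}$ for every bimodule map $f$. Four choices
of $f$ give its compatibility with the counit and with the coproduct, the
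homomorphism property of $\Ad$, and the Peiffer identity.

The first observation is a form of Schauenburg's universal property. It rests on
one instance of the structure theorem for Hopf modules \cite{DT,Schn}, which we
prove directly by a base change of the kind used by Ulbrich \cite{Ulb}. The
formulas for $\sigma_F$, for its inverse and for $\Ad$ all occur in \cite{HL}.
What changes is the way they are used. In particular, the expression $xF(y)$ is
derived there from the invertibility of $F$, while here it proves that
invertibility. As a result the translation map appears only in the definition of
the coproduct.

The definitions are collected in \S\ref{s2}. We identify bisections with gauge
transformations in \S\ref{s3} and construct the crossed module in \S\ref{s4}.
Appendix~\ref{app} is a complement on the flatness hypothesis.

\section{Algebraic preliminaries}\label{s2}

We fix notation and recall the objects of \cite{HL}. The ground field $k$ is
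arbitrary, algebras and their morphisms are unital, and sums in Sweedler notation
are suppressed.

\subsection{The bialgebroid of a Hopf--Galois extension}

Let $(H,\Delta_H,\eps_H,S)$ be a Hopf algebra, with $S$ not necessarily
bijective. Let $A$ be a right $H$-comodule algebra with coaction
$\delta(a)=a_{(0)}\ot a_{(1)}$ and coinvariant subalgebra $B$. The extension
$B\subseteq A$ is \emph{Hopf--Galois} if
\[
\chi:A\ot_BA\to A\ot H,\qquad a'\ot_Ba\mapsto a'a_{(0)}\ot a_{(1)},
\]
is bijective. Following \cite{HL}, it is \emph{faithfully flat} if $A$ is so as a
right $B$-module. Both conditions are assumed up to the end of \S\ref{s4}.

The coinvariants of $A\ot A$ for the diagonal coaction form a subalgebra of
$A\ot A^{op}$,
\[
\C=\{x\ot y\;:\;x_{(0)}\ot y_{(0)}\ot x_{(1)}y_{(1)}=x\ot y\ot1\}.
\]
Here $x\ot y$ stands for a finite sum of tensors. We write $X=x\ot y$ and
$Y=x'\ot y'$ for elements of $\C$, so that $XY=xx'\ot y'y$. The
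\emph{Ehresmann--Schauenburg bialgebroid} is this algebra, with source
$s(b)=b\ot1$, target $t(b)=1\ot b$, bimodule structure
\[
b.X.b'=s(b)t(b')X=bx\ot yb',
\]
and $B$-coring structure
\begin{equation}\label{coring}
\Delta(X)=x_{(0)}\ot\chi^{-1}(1\ot x_{(1)})\ot y,\qquad \eps(X)=xy .
\end{equation}
See \cite{Sch98}, \cite[\S\S34.13--34.14]{BW} and Remark~\ref{exist}. Clearly
$\Delta(1)=1\ot_B1$. Consider the map
\[
\mu:\C\ot_B\C\to A\ot A\ot A,\qquad X\ot_BY\mapsto x\ot yx'\ot y' .
\]
Since the multiplication $A\ot_BA\to A$ equals $(\id\ot\eps_H)\circ\chi$, we have
\begin{equation}\label{insert}
\mu(\Delta(x\ot y))=x\ot1\ot y .
\end{equation}
We shall use this in place of the formula for $\Delta$.

The \emph{convolution} of $B$-bimodule maps $f:\C\to M$ and $g:\C\to N$ is the
bimodule map
\[
f*g=(f\ot_Bg)\circ\Delta:\C\to M\ot_BN .
\]
With $B\ot_BM=M=M\ot_BB$, the coring axioms say that $*$ is associative with unit
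$\eps$. Note that $\Delta=\id_\C*\id_\C$.

\subsection{Gauge transformations, bisections and automorphisms}

\begin{defi}
A \emph{gauge transformation} is an $H$-colinear algebra map $F:A\to A$ that
fixes $B$ pointwise. A \emph{bisection} is a unital bimodule map
$\sigma:\C\to B$ with
\begin{equation}\label{char}
\sigma\big(X\,s(\sigma(Y))\big)=\sigma(XY)\qquad\text{for all }X,Y\in\C .
\end{equation}
These two sets of maps are denoted by $\Aut_H(A)$ and $\B(\C)$.
\end{defi}

Invertibility is not part of this definition and will be proved. In the extended
versions \cite{Brz,HL} it is imposed, and multiplicativity is dropped. Thus
$\Aut^{ext}_H(A)$ is the group of unital, left $B$-linear, colinear bijections of
$A$, and $\B^{ext}(\C)$ is the group of units in the convolution monoid of unital
bimodule maps $\C\to B$.

\begin{defi}
An \emph{extended automorphism} of $\C$ is a unital linear bijection
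$\Phi:\C\to\C$, together with an algebra automorphism $\varphi$ of $B$, such that
\begin{equation}\label{auto}
\begin{gathered}
\Phi(b.X.b')=\varphi(b).\Phi(X).\varphi(b'),\\
\Delta\circ\Phi=(\Phi\ot_B\Phi)\circ\Delta,\qquad
\eps\circ\Phi=\varphi\circ\eps .
\end{gathered}
\end{equation}
It is an \emph{automorphism} if $\Phi$ is an algebra map, and it is
\emph{vertical} if $\varphi=\id_B$. The groups of extended automorphisms and of
automorphisms are $\Aut^{ext}(\C)$ and $\Aut(\C)$.
\end{defi}

For an algebra map $\Phi$ the first line of \eqref{auto} means
$\Phi\circ s=s\circ\varphi$ and $\Phi\circ t=t\circ\varphi$.

\begin{rem}\label{pull}
Let $\Phi$ be any algebra endomorphism of $\C$ with $\Phi\circ s=s\circ\varphi$
and $\Phi\circ t=t\circ\varphi$, where $\varphi$ is an automorphism of $B$. If
$\sigma$ is a bisection, then so is $\sigma'=\varphi^{-1}\circ\sigma\circ\Phi$.
Indeed, $\sigma'$ is a unital bimodule map, and \eqref{char} follows on applying
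$\varphi^{-1}\circ\sigma$ to
$\Phi\big(Xs(\sigma'(Y))\big)=\Phi(X)\,s\big(\sigma(\Phi(Y))\big)$.
\end{rem}

Maps of $A$ or of $\C$ to itself are multiplied from left to right:
$F\cdot G=G\circ F$. This is the order for which the maps given in \cite{HL} are
homomorphisms. Inversion converts all statements about groups to the other order.

\section{The group of bisections}\label{s3}

In this section we establish Propositions 3.3, 4.6 and 4.8 of \cite{HL}
together. For a linear map $F:A\to A$ put
\[
\sigma_F:\C\to A,\qquad \sigma_F(x\ot y)=F(x)y .
\]

\begin{thm}\label{gauge}
Let $B\subseteq A$ be a faithfully flat Hopf--Galois extension. Then $\Aut_H(A)$
and $(\B(\C),*)$ are groups, and $F\mapsto\sigma_F$ gives isomorphisms
\[
\Aut_H(A)\simeq\B(\C),\qquad \Aut^{ext}_H(A)\simeq\B^{ext}(\C).
\]
For $F\in\Aut_H(A)$, the inverse of $\sigma_F$ is
$\sigma_F^{-1}(x\ot y)=xF(y)$.
\end{thm}

Two lemmas prepare the proof.

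\subsection{Cancellation}

\begin{lem}\label{cancel}
The map $\kappa:\C\ot_BA\to A\ot A$, $(x\ot y)\ot_Ba\mapsto x\ot ya$, is
bijective. Hence, for a right $A$-module $M$, each right $B$-linear map $\C\to M$
has the form $x\ot y\mapsto f(x)y$ for a unique linear map $f:A\to M$.
\end{lem}

\begin{proof}
In this proof $B$ acts from the left on $A\ot A$ and on $\C$ through the
\emph{second} factor, by $x\ot y\mapsto x\ot by$. The map $\kappa$ is linear for
this action, so by faithful flatness it suffices to show that
$\id_A\ot_B\kappa$ is bijective. The map
\[
\Theta:A\ot_B(A\ot A)\to A\ot A\ot H,\qquad
a\ot_B(u\ot v)\mapsto u_{(0)}\ot av_{(0)}\ot u_{(1)}v_{(1)},
\]
is bijective. Indeed, it is $\chi$ applied to $a\ot_Bv$, followed by
$u\ot h\mapsto u_{(0)}\ot u_{(1)}h$ on the outer factors, and the latter has
inverse $u\ot h\mapsto u_{(0)}\ot S(u_{(1)})h$.

Now $\Theta$ carries the diagonal coaction on $u\ot v$ to the coproduct of $H$.
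The coinvariants of its domain are $A\ot_B\C$, because $\C$ is a kernel and $A$
is flat. Those of its target are $A\ot A\ot1$. So $\Theta$ restricts to a right
$B$-linear bijection
\[
\nu:A\ot_B\C\to A\ot A,\qquad a\ot_B(x\ot y)\mapsto x\ot ay .
\]
Finally,
\[
\Theta\circ(\id_A\ot_B\kappa)=(\id_A\ot\chi)\circ(\nu\ot_B\id_A),
\]
since both sides send $a\ot_B(x\ot y)\ot_Ba'$ to
$x\ot aya'_{(0)}\ot a'_{(1)}$. Thus $\id_A\ot_B\kappa$ is bijective.

As $\kappa$ is right $A$-linear, the second assertion is the chain of bijections
\[
\Hom_k(A,M)\simeq\Hom_A(A\ot A,M)\simeq\Hom_A(\C\ot_BA,M)\simeq\Hom_B(\C,M).
\qedhere
\]
\end{proof}

In particular, if $f(x)y=g(x)y$ for all $x\ot y\in\C$, then $f=g$. We call this
\emph{cancelling} $y$.

\begin{lem}\label{dict}
The assignment $F\mapsto\sigma_F$ is a bijection from the unital, left
$B$-linear, colinear maps $A\to A$ to the unital bimodule maps $\C\to B$. Under
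it, gauge transformations correspond to bisections.
\end{lem}

\begin{proof}
By Lemma~\ref{cancel}, each right $B$-linear map $\C\to A$ is $\sigma_F$ for a
unique $F$. We have $\sigma_F(1)=F(1)$. Left $B$-linearity of $\sigma_F$ reads
$F(bx)y=bF(x)y$, which on cancelling $y$ is left $B$-linearity of $F$. In the
right $A$-module $A\ot H$, with $A$ acting through $\delta$,
\[
\delta(\sigma_F(X))=\delta(F(x))\,\delta(y),\qquad
\sigma_F(X)\ot1=\big(F(x_{(0)})\ot x_{(1)}\big)\,\delta(y),
\]
the second equality by coinvariance of $X$. Cancelling $y$ shows that $\sigma_F$
has values in $B$ exactly when $F$ is colinear. This proves the first assertion.

Such an $F$ fixes $B$. Condition \eqref{char} for $\sigma_F$ reads
$F(x\sigma_F(Y))y=F(xx')y'y$ or, after cancelling $y$,
\begin{equation}\label{half}
F\big(a\,\sigma_F(Y)\big)=F(ax')y'\qquad\text{for all }a\in A,\ Y\in\C .
\end{equation}
The map $F$ is right $B$-linear if it is multiplicative, and also if it satisfies
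\eqref{half}, as $Y=1\ot b$ shows. So we may assume that it is right $B$-linear.
Then \eqref{half} becomes $F(a)F(x')y'=F(ax')y'$, which on cancelling $y'$ is
multiplicativity of $F$.
\end{proof}

\subsection{Products and inverses}

\begin{proof}[Proof of Theorem~\ref{gauge}]
Let $F$ be unital, left $B$-linear and colinear. Applying the map
$a\ot a'\ot a''\mapsto F(a)a'\ot a''$ to \eqref{insert} gives
$\sigma_F*\id_\C=F\ot\id$ on $\C$. Therefore
\begin{equation}\label{left}
\sigma_F*f=f\circ(F\ot\id)
\end{equation}
for every bimodule map $f$ defined on $\C$. In particular
$\sigma_F*\sigma_G=\sigma_{F\cdot G}$, and clearly $\sigma_{\id}=\eps$. So the
bijection of Lemma~\ref{dict} is an isomorphism of monoids. It restricts to an
isomorphism $\Aut^{ext}_H(A)\simeq\B^{ext}(\C)$ of the groups of units, and to an
isomorphism $\Aut_H(A)\simeq\B(\C)$ of submonoids.

Now let $F\in\Aut_H(A)$. Then $\id\ot F$ is an algebra endomorphism of $\C$ that
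fixes $s(B)$ and $t(B)$ pointwise. By Remark~\ref{pull},
$\bar\sigma=\eps\circ(\id\ot F)$ is a bisection. By \eqref{left}, and since
$xy\in B$,
\[
(\sigma_F*\bar\sigma)(x\ot y)=F(x)F(y)=F(xy)=xy=\eps(x\ot y).
\]
Every element of the monoid $\B(\C)$ thus has a right inverse in $\B(\C)$. Hence
$\B(\C)$ is a group, with $\sigma_F^{-1}=\bar\sigma$, and so is $\Aut_H(A)$.
\end{proof}

\section{The crossed module}\label{s4}

Recall that a crossed module consists of a group homomorphism $\partial:M\to N$
and an action $\act$ of $N$ on $M$ by group automorphisms, subject to
equivariance and the Peiffer identity:
\[
\partial(n\act m)=n\,\partial(m)\,n^{-1},\qquad \partial(m)\act m'=m\,m'\,m^{-1}.
\]
For $\sigma\in\B^{ext}(\C)$ and $(\Phi,\varphi)\in\Aut^{ext}(\C)$ set
\[
\Ad_\sigma=\sigma*\id_\C*\sigma^{-1},\qquad
\Phi\act\sigma=\varphi^{-1}\circ\sigma\circ\Phi .
\]
The next statement comprises Theorem 7.1 and Proposition 7.8 of \cite{HL}.

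\begin{thm}\label{crossed}
Let $B\subseteq A$ be a faithfully flat Hopf--Galois extension. With the action
$\act$, the maps
\[
\Ad:\B(\C)\to\Aut(\C)\qquad\text{and}\qquad\Ad:\B^{ext}(\C)\to\Aut^{ext}(\C)
\]
are crossed modules. Each $\Ad_\sigma$ is vertical, and $\Ad_{\sigma_F}=F\ot F$
for $F\in\Aut_H(A)$.
\end{thm}

\begin{proof}
We treat the extended groups first and then restrict.

\emph{The adjoint map.} The map
$\Ad_\sigma(X)=\sigma(X_{(1)}).X_{(2)}.\sigma^{-1}(X_{(3)})$ is a unital bimodule
map, and every bimodule map $f$ defined on $\C$ satisfies
\[
f\circ\Ad_\sigma=\sigma*f*\sigma^{-1}.
\]
Let $\eta\in\B^{ext}(\C)$, and take in turn $f=\eps$, $\Delta$, $\Ad_\eta$ and
$\eta$:
\begin{align*}
\eps\circ\Ad_\sigma&=\sigma*\sigma^{-1}=\eps,\\
\Delta\circ\Ad_\sigma&=\sigma*\id_\C*\id_\C*\sigma^{-1}
 =\Ad_\sigma*\Ad_\sigma=(\Ad_\sigma\ot_B\Ad_\sigma)\circ\Delta,\\
\Ad_\eta\circ\Ad_\sigma&=\sigma*\eta*\id_\C*\eta^{-1}*\sigma^{-1}
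 =\Ad_{\sigma*\eta},\\
\eta\circ\Ad_\sigma&=\sigma*\eta*\sigma^{-1}.
\end{align*}
As $\Ad_\eps=\id_\C$, the third line says that $\Ad$ is a homomorphism into the
bijections of $\C$. The first two then say that $\Ad_\sigma$ is a vertical
extended automorphism. The fourth is the Peiffer identity.

\emph{The action.} By \eqref{auto}, the operation
$\sigma\mapsto\varphi^{-1}\circ\sigma\circ\Phi$ preserves unital bimodule maps,
their convolution and the unit $\eps$, and hence also inverses. Since
$\Phi\act(\Psi\act\sigma)=(\Phi\cdot\Psi)\act\sigma$ and the identity acts
trivially, it is an action on $\B^{ext}(\C)$ by group automorphisms. Again by
\eqref{auto},
\[
\Phi^{-1}\big(\Ad_\sigma(\Phi(X))\big)
=(\Phi\act\sigma)(X_{(1)})\,.\,X_{(2)}\,.\,(\Phi\act\sigma^{-1})(X_{(3)})
=\Ad_{\Phi\act\sigma}(X).
\]
This is the equivariance $\Ad_{\Phi\act\sigma}=\Phi\cdot\Ad_\sigma\cdot\Phi^{-1}$,
so the extended groups form a crossed module.

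\emph{Restriction.} By Remark~\ref{pull}, the action of $\Aut(\C)$ preserves
$\B(\C)$. It remains to see that $\Ad_\sigma$ is an algebra map when $\sigma$ is
a bisection. By Theorem~\ref{gauge}, $\sigma=\sigma_F$ with $F\in\Aut_H(A)$, and
$\sigma^{-1}(x\ot y)=xF(y)$. Applying $a\ot a'\ot a''\mapsto a\ot a'F(a'')$ to
\eqref{insert} gives $\id_\C*\sigma^{-1}=\id\ot F$. Then \eqref{left} yields
\[
\Ad_\sigma=\sigma_F*(\id\ot F)=F\ot F,
\]
which is an algebra map.
\end{proof}

\begin{exa}
For $A=H$ one has $B=k$, and $h\mapsto h_{(1)}\ot S(h_{(2)})$ identifies $H$ with
$\C$. A character $\phi$ of $H$ is the bisection of the gauge transformation
$F(h)=\phi(h_{(1)})h_{(2)}$. Its inverse according to Theorem~\ref{gauge} is
$h\mapsto h_{(1)}F(S(h_{(2)}))=\phi(S(h))$, and $\Ad_\phi$ is the co-inner
automorphism of \cite{Sch96}. Thus moving $F$ from the first factor to the second
takes the place of the antipode.
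\end{exa}

\appendix
\section{The flatness hypothesis}\label{app}

Once the bialgebroid is given, faithful flatness entered only through the
bijectivity of $\kappa$. This also follows from flatness on the other side, by a
standard argument (compare \cite{DT}) which we include.

\begin{prop}
Let $B\subseteq A$ be a Hopf--Galois extension with $A$ flat as a left
$B$-module, and suppose that \eqref{coring} makes $\C$ a bialgebroid. Then the
conclusions of Theorems~\ref{gauge} and~\ref{crossed} hold.
\end{prop}

\begin{proof}
For every right $A$-module $N$, the map
\[
\chi_N=\id_N\ot_A\chi:N\ot_BA\to N\ot H,\qquad n\ot_Ba\mapsto na_{(0)}\ot a_{(1)},
\]
is bijective. Let $M=A\ot A$, with $A$ acting on the second factor and with the
diagonal coaction $\delta_M$, and let $A$ act on $M\ot H$ through $\delta$. By
flatness, $\C\ot_BA$ is the equaliser of the two maps $M\ot_BA\to(M\ot H)\ot_BA$
induced by $\delta_M$ and by $m\mapsto m\ot1$. Under $\chi_M$ and $\chi_{M\ot H}$
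these become $\delta_M\ot\id$ and $\id\ot\Delta_H$. Their equaliser is
$\delta_M(M)$, which $\id\ot\eps_H$ maps bijectively onto $M$. The resulting
bijection $\C\ot_BA\to M$ is $\kappa$.
\end{proof}

This covers left faithfully flat extensions. It also covers the flat, not
faithfully flat, extension with total algebra $\mathcal O(\mathrm{SL}(2))$ that
is treated by separate computations in \cite[\S\S3.4, 5.2]{HL}.

\begin{rem}\label{exist}
The coring $\C$ is constructed in \cite{BW} under left faithful flatness, while
\cite{HL} assumes right faithful flatness. We check that the latter suffices for
any antipode, using the proof of Lemma~\ref{cancel}, which does not involve
$\Delta$.

The map $\nu$ gives $A\ot_B(\C\ot_BN)\simeq A\ot(A\ot_BN)$, naturally in the left
$B$-module $N$. By faithful flatness, $\C$ is therefore a flat right $B$-module.
So $\C\ot_B\C$ is the space of coinvariants of $\C\ot_B(A\ot A)$, a comodule that
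$\kappa\ot\id$ identifies with $A^{\ot3}$. In other words, $\mu$ is a bijection
onto $(A^{\ot3})^{coH}$, and \eqref{insert} defines a bimodule map $\Delta$. It
is counital by \eqref{insert}. It is coassociative because $\C\ot_B\C\ot_B\C$
embeds in $A^{\ot4}$ in the same way, and both iterated coproducts of $x\ot y$
have image $x\ot1\ot1\ot y$. Lastly,
$(\id\ot\chi)(X\ot_Ba)=\delta_{A\ot A}(\kappa(X\ot_Ba))$ shows that
$\kappa^{-1}(a\ot1)$ has image $a_{(0)}\ot\chi^{-1}(1\ot a_{(1)})$ in
$A\ot A\ot_BA$. Hence $\Delta$ is given by \eqref{coring}.
\end{rem}

\end{document}
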